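\documentclass[12pt,oneside,english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\capa}{{\rm Cap}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Existence and uniqueness for Hermitian Monge-Amp\`ere equations]{Existence and uniqueness for degenerate complex Monge-Amp\`ere equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for degenerate complex Monge-Amp\`ere equations on a compact Hermitian manifold to be solvable for every non-pluripolar right-hand side. We show that it fails on some Schottky threefolds. Their Monge-Amp\`ere volumes have infimum zero, which answers a question of Guedj and Lu. We also settle the uniqueness problem for the equation $(\theta+dd^cu)^n=c\mu$. Solutions are unique up to a constant on every compact complex surface, while on $\PP^3$ uniqueness fails for a Hermitian metric and a smooth, almost everywhere positive density.
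\end{abstract}

\tableofcontents

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau78} has a complete weak counterpart. On a compact K\"ahler manifold, every measure of the right total mass which vanishes on pluripolar sets is the Monge-Amp\`ere measure of a full mass potential \cite{GZ07}, and this potential is unique up to a constant \cite{Din09b}. On Hermitian manifolds, smooth solutions were obtained by Tosatti and Weinkove \cite{TW10} after work of Cherrier \cite{Cher87}, and bounded ones in \cite{KN15,GL23}. We ask how much of the weak theory survives in this generality.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $\theta$ be a smooth semipositive and big $(1,1)$-form. By a \emph{non-pluripolar measure} we mean a finite nonzero positive measure $\mu$ vanishing on pluripolar sets. For $\lambda\geq0$ we consider the equation
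\begin{equation}\label{MA}
(\theta+dd^cu)^n=c\,e^{\lambda u}\mu,\qquad u\in\E(X,\theta),\quad c>0,
\end{equation}
where $\E(X,\theta)$ is the full mass class, recalled in Section \ref{sect: prelim}.

Salouf \cite[Theorem 1.2]{Sal24} solved \eqref{MA} for all $\lambda$ and $\mu$ when $X$ carries a Guan-Li metric, that is, a metric with $dd^c\omega=0$ and $d\omega\wedge d^c\omega=0$. Alehyane, Lu and Salouf \cite[Theorem C]{ALS25} weakened the hypothesis to $v_-(\theta)>0$. Here $v_-(\theta)$ and $v_+(\theta)$ are the infimum and the supremum of $\int_X(\theta+dd^c\varphi)^n$ over bounded $\theta$-psh functions $\varphi$. Li \cite{Li26} treated big forms when $v_-(\omega)>0$ and $v_+(\omega)<+\infty$. Both papers also allow prescribed singularities. Two problems were left open: whether any hypothesis on $X$ is needed, and whether $u$ is unique up to a constant when $\lambda=0$.

Our first result identifies the exact hypothesis. For $s\geq 0$, set
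\[
I_s(\theta)=\inf\Big\{\int_Xe^{-s\varphi}(\theta+dd^c\varphi)^n:\ \varphi\in\PSH(X,\theta)\cap L^\infty(X),\ \sup_X\varphi=0\Big\}.
\]
This is nondecreasing in $s$, and $I_0(\theta)=v_-(\theta)$.

\begin{theorem}\label{main: existence}
\begin{enumerate}
\item For $\lambda=0$, equation \eqref{MA} is solvable for every non-pluripolar $\mu$ if and only if $v_-(\theta)>0$. The constant $c$ is unique.
\item For a fixed $\lambda>0$, equation \eqref{MA} is solvable for every non-pluripolar $\mu$ if and only if $I_s(\theta)>0$ for all $s>0$. One can take $c=1$, and then $u$ is unique.
\end{enumerate}
\end{theorem}

The ``if'' part of (1) and the uniqueness assertions are already in \cite{ALS25} when $v_-(\theta)>0$. The two ``only if'' parts are new, and so is the ``if'' part of (2) when $v_-(\theta)=0$.

Guedj and Lu \cite{GL22} asked whether one always has $v_+(\omega)<+\infty$ and $v_-(\omega)>0$; see also \cite{AGL23,BGL25}. Xia and Zhang \cite{XZ26} recently showed that $v_+(\omega)=+\infty$ on the Hopf threefold. On that manifold $v_-(\omega)>0$, and to our knowledge no manifold with $v_-(\omega)=0$ was known. The next theorem gives such manifolds and shows that the two conditions in Theorem \ref{main: existence} are different.

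\begin{theorem}\label{main: schottky}
There are compact complex threefolds $X_1$ and $X_2$ on which every Hermitian metric $\omega$ has $v_-(\omega)=0$. Moreover, for $\theta=\omega$ the following hold.
\begin{enumerate}
\item On $X_1$, equation \eqref{MA} is solvable for every $\lambda>0$ and every non-pluripolar $\mu$. For $\lambda=0$ it has no solution for some $\mu=f\omega^3$ with $1\leq f\in L^1$.
\item On $X_2$, there is $\mu=f\omega^3$ with $1\leq f\in L^1$ such that \eqref{MA} has no solution for any $\lambda\geq0$.
\end{enumerate}
For $\lambda=0$ in {\rm(1)}, and for small $\lambda\geq 0$ in {\rm(2)}, there is not even a subsolution in $\PSH(X,\omega)$.
\end{theorem}

The manifold $X_r$ is the quotient of a domain in $\PP^3$ by a Schottky group of rank $r$. A plane of $\PP^3$ projects to a non-closed surface in $X_r$. We show that an upper bound for an $\omega$-psh function on a very thin tube around a piece of this surface propagates to many of its sheets, and from there to all of $X_r$.

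We turn to uniqueness for $\lambda=0$. For non-closed $\theta$ it was known when $\theta$ is Hermitian and $\mu$ has a suitably integrable density bounded below by a positive constant \cite{KN19,LPT21}. It is listed as open in \cite{Sal24,ALS25}, even for $L^p$ densities. The answer depends on the dimension.

\begin{theorem}\label{main: uniqueness}
\begin{enumerate}
\item Let $n=2$. If $u,v\in\E(X,\theta)$ have the same Monge-Amp\`ere measure, then $u-v$ is constant.
\item There are a Hermitian metric $\omega$ on $\PP^3$, a smooth function $f\geq0$ vanishing only on two real hypersurfaces, and smooth $\omega$-psh functions $u_+,u_-$ such that $(\omega+dd^cu_\pm)^3=f\omega^3$ and $u_+-u_-$ is not constant.
\end{enumerate}
\end{theorem}

The negative statements persist after taking a product with $\PP^{n-3}$. Every compact surface has a Guan-Li metric \cite{Gau77}, and the case of curves is linear. Hence the K\"ahler existence and uniqueness theorem extends to all compact Hermitian manifolds of dimension $n$ if and only if $n\leq2$. In every dimension $n\geq3$, existence and uniqueness can each fail.

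Section \ref{sect: prelim} collects the tools, which rest on the envelope method of Guedj and Lu \cite{GL22,GL23} as developed in \cite{Sal24,ALS25}. Theorems \ref{main: existence}, \ref{main: schottky} and \ref{main: uniqueness} are proved in Sections \ref{sect: existence}, \ref{sect: schottky} and \ref{sect: uniqueness} respectively.

\section{Non-pluripolar Monge-Amp\`ere measures}\label{sect: prelim}

\subsection{Definitions and known results}
We may assume $\theta\leq\omega$. We write $\theta_u=\theta+dd^cu$. Bigness means that $\theta_\rho\geq\delta_0\omega$ for some $\rho\in\PSH(X,\theta)$ and some $\delta_0>0$. The measure $\theta_u^n$ is the increasing limit of $\ind_{\{u>-t\}}\theta_{\max(u,-t)}^n$ as $t\to+\infty$, and mixed products are defined in the same way. These measures are $\sigma$-finite and vanish on pluripolar sets. ``Quasi-everywhere'' (q.e.) means outside a pluripolar set. An inequality between $\theta$-psh functions which holds almost everywhere holds everywhere. For a function $h$ defined q.e., let
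\[
P_\theta(h)=\big(\sup\{\varphi\in\PSH(X,\theta):\varphi\leq h\ \text{q.e.}\}\big)^*.
\]
We write $P(h)=P_\theta(h)$ and $P(u,v)=P(\min(u,v))$. We use the following known facts, none of which requires a bound on $v_\pm(\theta)$.

\begin{enumerate}
\item[(F1)] The products are multilinear and local in the plurifine topology. One has $\theta_{\max(u,v)}^n\geq\ind_{\{u>v\}}\theta_u^n+\ind_{\{u\leq v\}}\theta_v^n$. If $u\leq v$, then $\theta_u^n\leq\theta_v^n$ and $\theta_u\wedge\theta_\zeta^{n-1}\leq\theta_v\wedge\theta_\zeta^{n-1}$ on $\{u=v\}$, for every $\theta$-psh $\zeta$. These statements are local; see \cite{BT87} and \cite[\S2]{Sal24}.
\item[(F2)] If $h$ is quasi-continuous and $P(h)\in\PSH(X,\theta)$, then $P(h)\leq h$ q.e. and $\theta_{P(h)}^n$ is carried by $\{P(h)=h\}$. In particular $\theta_{P(u,v)}^n\leq\theta_u^n+\theta_v^n$. See \cite[Theorem 2.3]{GL22}, \cite[Theorem 2.3]{Sal24} and \cite[\S2.1]{ALS25}.
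\item[(F3)] Let $u_j\leq C$ be $\theta$-psh and converge to $u\in\PSH(X,\theta)$ in capacity, for instance monotonically. Let $\chi$ be continuous and zero near $-\infty$, and let $g$ be bounded and quasi-continuous. Then $g\chi(u_j)\theta_{u_j}^n\to g\chi(u)\theta_u^n$ weakly. This is \cite[Theorem 4.26]{GZ17} applied to $\max(u_j,-t)$.
\item[(F4)] If $\mu$ is non-pluripolar, $f,g\geq 0$, $\theta_u^n\geq f^n\mu$ and $\theta_v^n\geq g^n\mu$, then $\theta_u^k\wedge\theta_v^{n-k}\geq f^kg^{n-k}\mu$. Hence $\theta_{(1-t)u+tv}^n\geq((1-t)f+tg)^n\mu$ for $0\le t\le 1$. For closed forms this is Dinew's inequality \cite{Din09a}. In general, apply it on small balls to a constant form $\beta$ with $\theta\leq\beta\leq\theta+\varepsilon\omega$, and let $\varepsilon\to0$.
\item[(F5)] Every bounded $\theta$-psh function $\varphi$ has $\int_X\theta_\varphi^n>0$ \cite{GL22}. If $\lambda>0$ and $f\geq0$ is smooth and nonzero, then $\theta_u^n=e^{\lambda u}f\omega^n$ has a bounded solution \cite[Theorem 3.4]{GL23}.
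\item[(F6)] If a uniformly bounded sequence of psh functions converges in $L^1_{loc}$ to a psh function, then it converges in $L^1(\mu)$ for every compactly supported non-pluripolar $\mu$; see \cite{Ceg98}, \cite[Lemma 11.5]{GZ17} and \cite[\S2.1]{ALS25}.
\end{enumerate}

We also use that $\{\varphi\in\PSH(X,\omega):\sup_X\varphi=0\}$ is compact in $L^1(X)$, and that $\capa_\omega(\{\varphi<-t\})\leq C/t$ on this set. A family of $\omega$-psh functions which is uniformly bounded above on a non-pluripolar set is uniformly bounded above on $X$ (\cite[Theorem 9.17]{GZ17} and \cite{Vu19}).

\subsection{The full mass class}
Following \cite{ALS25}, we set
\[
\E(X,\theta)=\{u\in\PSH(X,\theta):P(Au)\in\PSH(X,\theta)\ \text{for all}\ A\geq1\}.
\]
This is the class of \cite{Sal24} when $X$ has a Guan-Li metric \cite[Proposition 2.5]{Sal24}. It is convex, and it contains every $\theta$-psh function lying above one of its members. Since $\theta\geq0$, we have $P(BP(Au))\geq P(ABu)$ for $A,B\geq1$. So the class is stable under $u\mapsto P(Au)$, and hence under $(u,v)\mapsto P(u,v)$.

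Let $u,v$ be $\theta$-psh, let $b\geq1$, and suppose that $\psi=P(bu-(b-1)v)$ is $\theta$-psh. By (F1) and (F2), $\theta_\psi^n$ is carried by the contact set $D=\{\psi+(b-1)v=bu\}$, and
\begin{equation}\label{contact}
\ind_D\big(\theta_\psi+(b-1)\theta_v\big)^n\leq b^n\ind_D\theta_u^n.
\end{equation}

\begin{lemma}\label{lem: weighted}
For each $s\geq0$ there is $c_s>0$ such that $\int_Xe^{-2sw}\theta_w^n\geq c_sI_s(\theta)$ for all $w\in\E(X,\theta)$ with $\sup_Xw=0$.
\end{lemma}

\begin{proof}
Let $\varphi=P(2w)-\sup_XP(2w)$ and $\psi=P(2w-\varphi)$. The obstacle is bounded below, so $\psi$ is bounded. Since $\psi\leq-\varphi$ and $\sup_X\varphi=0$, we have $\sup_X\psi\leq C$ with $C$ independent of $w$. On the contact set, $\psi\geq2w$ and $\theta_\psi^n\leq2^n\theta_w^n$. Hence $I_s(\theta)\leq2^ne^{sC}\int_Xe^{-2sw}\theta_w^n$.
\end{proof}

\subsection{The domination principle}
We need the following form of the principle in \cite{GL22,Sal24,ALS25}. It makes no assumption on volumes and allows $v$ to be arbitrary.

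\begin{theorem}\label{thm: domination}
Let $u\in\E(X,\theta)$, $v\in\PSH(X,\theta)$ and $0\leq c<1$. If $\theta_u^n\leq c\,\theta_v^n$ on $\{u<v\}$, then $u\geq v$.
\end{theorem}

\begin{proof}
By (F1) we may replace $v$ with $\max(u,v)$, and so assume $u\leq v\leq0$. The function
\[
\varphi=\sum_{k\geq1}2^{-k}\big(P(4^ku)-\sup_XP(4^ku)\big)
\]
is $\theta$-psh and satisfies $\varphi\leq2^ku+C_k$ for all $k$. Thus $\psi_b=P(bu-(b-2)v-\varphi)$ is bounded for every $b>2$. On its contact set $D_b$, inequality \eqref{contact} gives $\theta_{\psi_b}^n+(b-2)^n\theta_v^n\leq b^n\theta_u^n$.

Take $b$ so large that $(b-2)^n\geq cb^n$. Then $\theta_{\psi_b}^n$ is carried by $D_b\cap\{u=v\}$, where $\psi_b=2u-\varphi\geq-C_1$. This measure is nonzero by (F5), so $\sup_X\psi_b\geq-C_1$. Since $b(v-u)\leq-\varphi-\psi_b$, the quantity $b\int_X(v-u)\omega^n$ stays bounded as $b\to+\infty$. Hence $u=v$.
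\end{proof}

Applying the theorem to $u$ and $v+a$ for constants $a$ gives the following.

\begin{corollary}\label{cor: comparison}
Let $u\in\E(X,\theta)$ and $v\in\PSH(X,\theta)$.
\begin{enumerate}
\item If $\theta_u^n\leq c\,\theta_v^n$ on $X$, then $c\geq1$.
\item If $\lambda>0$, $\theta_u^n\leq e^{\lambda u}\nu$ and $\theta_v^n\geq e^{\lambda v}\nu$ for a positive measure $\nu$, then $u\geq v$.
\end{enumerate}
\end{corollary}

\section{Existence of weak solutions}\label{sect: existence}

Fix $\lambda\geq0$. The conditions in Theorem \ref{main: existence} can be written together as
\begin{equation}\label{V}
I_{\lambda/A}(\theta)>0\quad\text{for all }A\geq1.
\end{equation}

\subsection{Convergence in capacity}
Let $\mu$ be a non-pluripolar measure. As in \cite{Ceg98,GZ07}, we regularize it by $\mu_j=\sum_\alpha(\chi_\alpha\mu)*\varrho_j$. Here $(\chi_\alpha)$ is a finite partition of unity subordinate to charts, and $\varrho_j$ is a radial mollifier of radius tending to $0$. The next two statements also hold, with the same proofs, for the constant sequence $\mu_j=\mu$.

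\begin{lemma}\label{lem: reg}
Let $u_j\leq0$ be $\theta$-psh functions converging in $L^1(X)$ to $u\in\PSH(X,\theta)$. Then $F(u_j)\mu_j\to F(u)\mu$ weakly for every continuous $F$ on $[-\infty,0]$. Moreover, for every $\delta>0$,
\[
\lim_{t\to+\infty}\limsup_{j}\mu_j(\{u_j<-t\})=0,\qquad\lim_j\mu_j(\{|u_j-u|>\delta\})=0.
\]
\end{lemma}

\begin{proof}
Let $w_j$ be uniformly bounded $A\omega$-psh functions converging in $L^1$ to an $A\omega$-psh function $w$, and let $\eta$ be continuous. We have $\int\eta w_j\,d\mu_j=\sum_\alpha\int((\eta w_j)*\varrho_j)\chi_\alpha\,d\mu$, and $(\eta w_j)*\varrho_j-\eta\,(w_j*\varrho_j)\to0$ uniformly. For $C$ large, the functions $w_j*\varrho_j+C|z|^2$ are psh and converge to $w+C|z|^2$ in $L^1_{loc}$. By (F6), $w_j\mu_j\to w\mu$ weakly.

Taking $w_j=e^{ku_j}$ for $k\in\mathbb N$ and using the Weierstrass theorem gives the first assertion. The first limit follows because $\mu(\{u=-\infty\})=0$. Taking in turn $w_j=\max(e^{u_j},e^u)$, $w_j=e^{u_j}$ and $w_j=e^u$ gives $\int|e^{u_j}-e^u|\,d\mu_j\to0$. Together with the first limit, this gives the second.
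\end{proof}

The following proposition extends \cite[Theorem 1.1(1)]{Sal24}.

\begin{prop}\label{prop: capacity}
Assume \eqref{V}. Let $u_j\in\E(X,\theta)$ satisfy $u_j\leq0$ and $\theta_{u_j}^n\leq Ce^{\lambda u_j}\mu_j$. If $u_j\to u\in\PSH(X,\theta)$ in $L^1(X)$, then $u\in\E(X,\theta)$ and $u_j\to u$ in capacity.
\end{prop}

\begin{proof}
Fix $A>2$. Suppose that $\psi\in\E(X,\theta)$ is nonpositive, that $\theta_\psi^n\leq A^n\ind_D\theta_{u_j}^n$, and that $Au_j\leq\psi$ on $D$. Then
\[
\int_Xe^{-\lambda(\psi-\sup_X\psi)/A}\theta_\psi^n\leq A^n\int_De^{-\lambda u_j}\theta_{u_j}^n\leq CA^n\mu_j(D).
\]
By Lemma \ref{lem: weighted} and \eqref{V}, there is $c_A>0$ independent of $j$ and $\psi$ such that
\begin{equation}\label{massD}
\mu_j(D)\geq c_A.
\end{equation}

First take $\psi=P(Au_j)$. Its contact set lies in $\{Au_j\leq\sup_X\psi\}$. By \eqref{massD} and Lemma \ref{lem: reg}, $\sup_XP(Au_j)$ is bounded below in $j$. Any cluster point of this sequence is $\theta$-psh and lies below $Au$. Hence $u\in\E(X,\theta)$.

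Now let $\varphi=P(2u)$ and $\psi_j=P(Au_j-(A-2)u-\varphi)$. We have $\psi_j\geq P(Au_j)$, so $\psi_j\in\E(X,\theta)$. On the contact set $D_j$ we have both $\psi_j\geq Au_j$ and $\psi_j\geq A(u_j-u)$. If $\sup_X\psi_j\leq-1$, then \eqref{massD} applies and $D_j\subset\{u_j-u\leq-1/A\}$. By Lemma \ref{lem: reg} this is impossible for large $j$. So $\sup_X\psi_j>-1$ for large $j$. Since $A(u-u_j)\leq-\varphi-\psi_j$, we obtain
\[
\limsup_j\capa_\omega(\{u-u_j>\delta\})\leq\frac{C'}{A\delta},
\]
with $C'$ independent of $A$. Let $A\to+\infty$. Finally, $\capa_\omega(\{u_j-u>\delta\})\to0$ because $(\sup_{k\geq j}u_k)^*$ decreases to $u$.
\end{proof}

\subsection{An obstruction}

\begin{lemma}\label{lem: obstruction}
Let $s\geq0$, and let $\varphi_j$ be bounded $\theta$-psh functions with $\sup_X\varphi_j=0$. Suppose that $\mu\geq a_je^{-s\varphi_j}\theta_{\varphi_j}^n$ with $a_j\to+\infty$. Then the inequality $\theta_u^n\geq ce^{\lambda u}\mu$, $c>0$, has no solution $u\in\PSH(X,\theta)$ for $0\leq\lambda\leq s$. If $s>0$, it has no solution $u\in\E(X,\theta)$ for any $\lambda\geq0$.
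\end{lemma}

\begin{proof}
After changing $c$ we may assume $u\leq0$. If $\lambda\leq s$, then $\theta_u^n\geq ce^{su}\mu$. For $s=0$ this gives $\theta_{\varphi_j}^n\leq(ca_j)^{-1}\theta_u^n$, contradicting Corollary \ref{cor: comparison}(1). For $s>0$, Corollary \ref{cor: comparison}(2) gives $u\leq\varphi_j-s^{-1}\log(ca_j)$, which tends to $-\infty$.

Now let $u\in\E(X,\theta)$ and $\lambda=As$ with $A>1$. The function $w=(u+P(2Au))/2$ satisfies $w\leq Au$ and $\theta_w^n\geq2^{-n}ce^{sw}\mu$. This has just been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: existence}]
Suppose \eqref{V} fails, say $I_s(\theta)=0$ with $s=\lambda/A$. Choose bounded $\varphi_j$ with $\sup_X\varphi_j=0$ and $\int_Xe^{-s\varphi_j}\theta_{\varphi_j}^n\leq4^{-j}$. The measure $\mu=\sum_j2^je^{-s\varphi_j}\theta_{\varphi_j}^n$ is non-pluripolar, and \eqref{MA} has no solution by Lemma \ref{lem: obstruction}.

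Conversely, assume \eqref{V}. Put $\lambda_j=\lambda$ if $\lambda>0$, and $\lambda_j=1/j$ if $\lambda=0$. By (F5) there are bounded $\theta$-psh functions $u_j$ and constants $c_j>0$ with
\[
\theta_{u_j}^n=c_je^{\lambda_ju_j}\mu_j,\qquad\sup_Xu_j=0.
\]
After extraction, $u_j\to u\in\PSH(X,\theta)$ in $L^1(X)$. We have $I_\lambda(\theta)\leq c_j\mu(X)$. The Chern-Levine-Nirenberg inequality gives
\[
c_je^{-\lambda_jt}\mu_j(\{u_j>-t\})\leq\int_X\theta_{\max(u_j,-t)}^n\leq C_t,
\]
so $c_j$ is bounded above by Lemma \ref{lem: reg}. We may thus assume $c_j\to c>0$. By Proposition \ref{prop: capacity}, $u\in\E(X,\theta)$ and $u_j\to u$ in capacity. By (F3) and Lemma \ref{lem: reg}, $\chi(u)\theta_u^n=c\chi(u)e^{\lambda u}\mu$ for every continuous $\chi$ vanishing near $-\infty$. So $u$ solves \eqref{MA}. The uniqueness assertions follow from Corollary \ref{cor: comparison}.
\end{proof}

\section{Threefolds with vanishing lower volume}\label{sect: schottky}

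\subsection{The manifolds}
We use explicit examples of the Schottky manifolds of Nori \cite{Nor86}; see also \cite{Lar98,SV03}. Write the points of $\PP^3$ as $[\xi:\eta]$ with $\xi,\eta\in\C^2$. A matrix $\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)\in SL_2(\C)$ acts by $[\xi:\eta]\mapsto[p\xi+p'\eta:q\xi+q'\eta]$. Let $\mathcal C_1=\{\pm2\}$ and $\mathcal C_2=\{\pm2,\pm5\}$, and fix $r\in\{1,2\}$. For $c\in\mathcal C_r$ set
\[
g_c=\begin{pmatrix}c&c^2-1\\1&c\end{pmatrix},\qquad T_c=\{|\xi-c\eta|<|\eta|\}.
\]
The tubes $T_c$ have disjoint closures. The map $g_c$ sends $\PP^3\setminus\overline{T_{-c}}$ onto $T_c$, and its inverse is $g_{-c}$. By Klein's combination argument, the $g_c$ generate a free group $\Gamma$ of rank $r$. It acts freely and properly discontinuously on the domain $\Omega=\bigcup_{\gamma\in\Gamma}\gamma F$, where $F=\PP^3\setminus\bigcup_cT_c$. The quotient $X_r=\Omega/\Gamma$ is a compact complex threefold, and $F'=F\cup\bigcup_cg_cF$ is a neighborhood of $F$.

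Fix a Hermitian metric $\omega$ on $X_r$. We identify objects on $X_r$ with their lifts to $\Omega$. Choose $A$ such that $\omega\leq A\,dd^c\log(|\xi|^2+|\eta|^2)$ near $F'$. In this section $C$ denotes constants depending only on $\omega$.

For $b\in\PP^1$ let $H_b$ be the plane $\{\xi_1=b\eta_1\}$, with $H_\infty=\{\eta_1=0\}$. Then $\gamma H_b=H_{\gamma b}$, where $g_cb=c-1/(b+c)$. For a bounded $\omega$-psh function $\psi$ on $X_r$, set
\[
m(b)=\sup_{F\cap H_b}\psi.
\]

\subsection{Propagation of upper bounds}
Let $|\gamma|$ denote the word length of $\gamma\in\Gamma$.

\begin{lemma}\label{lem: drift}
If $7\leq|b|\leq\infty$ and $\gamma\neq1$, then $|\gamma b|\leq6$ and $m(\gamma b)\leq m(b)+C|\gamma|$.
\end{lemma}

\begin{proof}
Suppose $|b+c|\geq2$ and put $b'=g_cb$, so that $|b'-c|\leq1/2$. Then $|b'+c'|\geq2$ for all $c'\neq-c$. By induction along a reduced word, it suffices to prove $m(b')\leq m(b)+C$.

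On $F\cap H_{b'}$ we have
\[
|\xi_2-b'\eta_2|=|\xi-b'\eta|\geq|\xi-c\eta|-\tfrac12|\eta|\geq\tfrac12\max(|\xi-c\eta|,|\eta|).
\]
So this compact set lies in the affine chart $\xi=b'\eta+(0,1)$, $\eta\in\C^2$, of $H_{b'}$. On it, $\ell=\log(|\xi|^2+|\eta|^2)$ is bounded by an absolute constant.

For $c'\neq c$ we have $|b'-c'|>1$, so $T_{c'}\cap H_{b'}$ is a Euclidean ball in this chart. A complex tangent line to a sphere does not enter the ball. Hence every point of $F\cap H_{b'}$ outside $\partial T_c$ is the center of a small affine disc contained in $F\cap H_{b'}$. The strictly psh function $\psi+A\ell+\varepsilon|\eta|^2$ therefore attains its maximum over $F\cap H_{b'}$ on $\partial T_c$. Since $\partial T_c\cap H_{b'}\subset g_c(F\cap H_b)$ and $\psi$ is $\Gamma$-invariant, letting $\varepsilon\to0$ gives the claim.
\end{proof}

The point $\xi=(1,0)$, $\eta=0$ is interior to $F$. Near it we use the coordinates $w=\eta_1/\xi_1$ and $z=(\xi_2,\eta_2)/\xi_1$, in which $H_b=\{w=1/b\}$. Let $U=\{|w|<\varepsilon_0,\ |z|<\varepsilon_0\}$, where $\varepsilon_0<1/7$ is so small that $\overline U$ lies in the interior of $F$.

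\begin{lemma}\label{lem: harnack}
If $\varepsilon_0$ is small enough, there is $C_0$ independent of $\psi$ such that
\[
m(1/w)\leq\sup_{|z|\leq\varepsilon_0/4}\psi(w,z)+C_0\qquad\text{for }|w|<\varepsilon_0.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem: drift} and invariance, $\psi\leq m(1/w)+C$ on $F'\cap H_{1/w}$. Identify $H_{1/w}$ with $\PP^2$ through $[\xi_1:\xi_2:\eta_2]$. The set $F\cap H_\infty$ is the complement of finitely many balls with disjoint closures, so it is connected. Hence there are a connected open set $G\subset\PP^2$ and a compact set $G_0\subset G$ such that $F\cap H_{1/w}\subset G_0\subset G\subset F'\cap H_{1/w}$ for all small $w$.

The restrictions of $\psi-m(1/w)$ to $G$ are quasi-psh with a uniform lower bound on their Hessians. They are at most $C$, and their supremum on $G_0$ is nonnegative. So they form a relatively compact family in $L^1_{loc}(G)$, and their suprema on a fixed ball are uniformly bounded below.
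\end{proof}

Let $L$ be a large integer, and let $N=N_L$ be the number of $\gamma\neq1$ with $|\gamma|\leq L$. Thus $N=2L$ if $r=1$, and $N\geq3^L$ if $r=2$. Set $R=LN$.

\begin{lemma}\label{lem: global}
If $m(1/w)\leq a$ for all $|w|\leq e^{-R}$, then $\sup\psi\leq a+CL$.
\end{lemma}

\begin{proof}
Let $B$ bound the norms of the matrices $g_c$, and set $s=B^{-2L}/2$. Let $\gamma=\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)$ with $1\leq|\gamma|\leq L$. Its entries are integers of modulus at most $B^L$. By Lemma \ref{lem: drift}, the $N$ points $\gamma\infty=p/q$ are distinct and lie in $\{|b|\leq6\}$. Being rational, they are at mutual distance at least $2s$.

If $b=p/q+\varepsilon$ with $|\varepsilon|\leq se^{-R}$, then
\[
\Big|\frac1{\gamma^{-1}b}\Big|=\frac{q^2|\varepsilon|}{|1+qq'\varepsilon|}\leq e^{-R}.
\]
So $m(b)\leq a+CL$ by Lemma \ref{lem: drift}. Let $Q$ be the monic polynomial whose roots are these $N$ points. At most one root lies at distance less than $s$ from a given point. Hence the lemniscate $\Lambda=\{|Q|\leq s^Ne^{-R}\}$ is contained in the union of the discs of radius $se^{-R}$ around the roots, and $m\leq a+CL$ on $\Lambda$.

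For $\alpha\in\C^2$ consider the line parametrized by
\[
\ell_\alpha(b)=(\xi,\eta)=\big((b,-1+\alpha_1),(1,b+\alpha_2)\big).
\]
Note that $[\ell_\alpha(b)]\in H_b$. For $\alpha=0$ one has $|\xi-c\eta|^2=(1+c^2)|\eta|^2$. So these projective lines lie in the interior of $F$ for $|\alpha|<\alpha_0$. The function $\psi([\ell_\alpha(b)])+A\log|\ell_\alpha(b)|^2$ is subharmonic on $\C$. It is at most $2A\log|b|+O(1)$ at infinity, and at most $a+CL$ on $\Lambda$. By the maximum principle (the Bernstein-Walsh inequality), it is everywhere at most
\[
a+CL+\frac{2A}N\log^+\frac{|Q(b)|}{s^Ne^{-R}}.
\]
For $|b|<1$ the last term is at most $2A(\log7+\log(1/s)+R/N)\leq CL$. The points $[\ell_\alpha(b)]$ with $|b|<1$ and $|\alpha|<\alpha_0$ fill a fixed open set, on which $\psi\leq a+CL$. The lemma follows from the compactness of normalized $\omega$-psh functions.
\end{proof}

\subsection{Potentials of small volume}

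\begin{prop}\label{prop: small}
For every large $L$ there is $\varphi_L\in\PSH(X_r,\omega)$ such that $-CL\leq\varphi_L$, $\sup\varphi_L=0$, the measure $\omega_{\varphi_L}^3$ has bounded density, and
\[
\int_{X_r}\omega_{\varphi_L}^3\leq C/N_L.
\]
\end{prop}

\begin{proof}
Fix $K$ with $3K\varepsilon_0^2/16>C_0$, and let $\nu\in(0,1]$ be a parameter. On $U$ put
\[
h(w,z)=K|z|^2+\kappa(w),\qquad\kappa(w)=\frac\nu2\log(1+e^{2R}|w|^2).
\]
Let $U'=\{|w|<\varepsilon_0/2,\ |z|<\varepsilon_0/2\}$. Choose a smooth function $\tilde h$ on $X_r$ with $\tilde h=h$ on $U'$, $\tilde h\geq h$ on $U$, and $\tilde h\geq L^2$ outside $U$. Then $\psi=P_\omega(\tilde h)$ is bounded, $0\leq\psi\leq\tilde h$, and $\omega_\psi^3$ is carried by $D=\{\psi=\tilde h\}$.

Lemma \ref{lem: harnack} gives
\begin{equation}\label{tube}
m(1/w)\leq K\varepsilon_0^2/16+\kappa(w)+C_0\qquad\text{for }|w|<\varepsilon_0/2.
\end{equation}
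Since $\kappa(w)\leq1$ for $|w|\leq e^{-R}$, Lemma \ref{lem: global} yields $\psi\leq C_1L$, with $C_1$ independent of $\nu$ and $L$. We now choose $\nu=4C_1/N$.

For large $L$ we have $D\subset U$. At a point of $D$ we have $\nu(\log|w|+R)\leq\kappa(w)\leq C_1L$, that is, $|w|\leq e^{-3R/4}$. Then \eqref{tube} and the choice of $K$ force $|z|<\varepsilon_0/2$. So $D\subset U'\cap\{|w|\leq e^{-3R/4}\}$.

Let $\beta$ be the Euclidean form on $U$, with $\omega\leq C\beta$. By (F1),
\[
\omega_\psi^3\leq\ind_D(C\beta+dd^ch)^3\leq C'\,\ind_D(\beta^3+dd^c\kappa\wedge\beta^2).
\]
The right-hand side has bounded density, and its mass is $O(e^{-3R/2}+\nu)=O(1/N)$. Take $\varphi_L=\psi-\sup\psi$.
\end{proof}

On $X_1$ this rate is optimal, as the next proposition shows.

\begin{prop}\label{prop: lower}
There is $c_0>0$ such that $\int_{X_1}(1+|\varphi|)\,\omega_\varphi^3\geq c_0$ for every bounded $\omega$-psh function $\varphi$ on $X_1$ with $\sup\varphi=0$.
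\end{prop}

\begin{proof}
In the coordinates $x=\xi+\sqrt3\eta$ and $y=\xi-\sqrt3\eta$, the generator $g_2$ multiplies $x$ by $2+\sqrt3$ and $y$ by $2-\sqrt3$. Thus $\Omega=\{x\neq0,\ y\neq0\}$, and $g_2$ shifts $t=\log(|x|^2/|y|^2)$ by a positive constant. The forms $dd^c\log|x|^2$, $dd^c\log|y|^2$ and $dt\wedge d^ct$ are $\Gamma$-invariant, hence bounded by $C\omega$.

Let $\beta=dd^c\log(|x|^2+|y|^2)=dd^c\log|y|^2+dd^c\log(1+e^t)$, a K\"ahler form on $\PP^3$, and let $g=(1+t^2)^{1/2}$. Then $\varepsilon(\beta+dd^cg)\leq\omega$ on $\Omega$ for some $\varepsilon>0$.

Set $\psi=P_{\varepsilon\beta}(\varphi+\varepsilon g)$ on $\PP^3$. It is bounded, and $\psi\leq C$ independently of $\varphi$, because $\psi\leq\varepsilon g\in L^1(\PP^3)$. On $\Omega$ we have $\omega+dd^c(\psi-\varepsilon g)\geq\varepsilon\beta+dd^c\psi$ and $\psi-\varepsilon g\leq\varphi$. By (F1) and (F2),
\[
(\varepsilon\beta+dd^c\psi)^3\leq\ind_D\,\omega_\varphi^3,\qquad D=\{\psi=\varphi+\varepsilon g\}\subset\{\varepsilon|t|\leq C+|\varphi|\}.
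\]
A point $p\in X_1$ has at most $C(1+|\varphi(p)|)$ preimages in $D$. Integrating over $\Omega$ gives $\varepsilon^3\int_{\PP^3}\beta^3\leq C\int_{X_1}(1+|\varphi|)\,\omega_\varphi^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: schottky}]
Proposition \ref{prop: small} gives $v_-(\omega)=0$ on both manifolds. In the sums below, the index runs over large integers.

On $X_1$, Proposition \ref{prop: lower} gives $I_s(\omega)\geq c_0\min(1,s)$. So Theorem \ref{main: existence}(2) applies. For the non-existence statement, apply Lemma \ref{lem: obstruction} with $s=0$ to the finite measure $\mu=\omega^3+\sum_j2^j\omega_{\varphi_{4^j}}^3$.

On $X_2$, the measure $\mu=\omega^3+\sum_L2^L\omega_{\varphi_L}^3$ is finite because $N_L\geq3^L$. Since $\varphi_L\geq-CL$, there is $s>0$ such that $\mu\geq2^{L/2}e^{-s\varphi_L}\omega_{\varphi_L}^3$ for all large $L$. Lemma \ref{lem: obstruction} applies again.
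\end{proof}

On $X_r\times\PP^{n-3}$ with a product metric, the pull-backs of the $\varphi_L$ satisfy the same estimates. So the vanishing of $v_-$ and the non-existence statements hold in every dimension $n\geq3$.

\section{Uniqueness of weak solutions}\label{sect: uniqueness}

\subsection{A counterexample in dimension three}

\begin{proof}[Proof of Theorem \ref{main: uniqueness}(2)]
On $\PP^3=\{[x:y]:x,y\in\C^2\}$ put
\[
t=\log\frac{|x|^2}{|y|^2},\quad\omega_1=dd^c\log|x|^2,\quad\omega_2=dd^c\log|y|^2,\quad\tau=dt\wedge d^ct.
\]
Where $t$ is finite, these three forms are semipositive of rank one, their sum is positive, and $dd^ct=\omega_1-\omega_2$.

Let $p(t)=\varepsilon\exp(-1/(1-t^2))$ for $|t|<1$, and $p(t)=0$ otherwise. Let $g$ be a primitive of $p$. Then $g(t)$ is a smooth nonconstant function on $\PP^3$. Define the smooth functions
\[
a=(1-t)^2,\qquad b=(1+t)^2,\qquad c=\frac12\Big(1-\frac{p^2}{(1-t^2)^2}\Big),
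\]
and the form $\alpha_0=a\omega_1+b\omega_2+c\tau$. We have
\[
\alpha_0\pm dd^cg(t)=(a\pm p)\omega_1+(b\mp p)\omega_2+(c\pm p')\tau.
\]
For small $\varepsilon$, these forms are semipositive, and they are degenerate exactly on $\{|t|=1\}$. The difference of their determinants in this frame is
\[
(a+p)(b-p)(c+p')-(a-p)(b+p)(c-p')=2p'(ab-p^2)+2cp(b-a).
\]
This vanishes identically, because for $|t|<1$ we have $ab=(1-t^2)^2$, $b-a=4t$ and $p'=-2tp/(1-t^2)^2$.

Take a smooth cut-off $0\leq\chi\leq1$ with $\chi=1$ on $[-2,2]$ and $\chi=0$ outside $[-3,3]$. Let $\alpha=\chi(t)\alpha_0+(1-\chi(t))\omega_{FS}$. The forms $\alpha\pm dd^cg(t)$ are semipositive on $\PP^3$ and have the same top power, which vanishes exactly on $\{|t|=1\}$.

The form $\alpha$ is itself positive off $\{|t|=1\}$. Its kernel is $\ker\omega_2\cap\ker\tau$ on $\{t=1\}$, and $\ker\omega_1\cap\ker\tau$ on $\{t=-1\}$. For $q=\chi(t)t^2$, the form $dd^cq$ equals $2t(\omega_1-\omega_2)+2\tau$ near these hypersurfaces, so it is positive on both kernels. Hence $\omega=\alpha+\delta\,dd^cq$ is Hermitian for small $\delta>0$. The functions $u_\pm=-\delta q\pm g(t)$ have the required properties.
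\end{proof}

\subsection{Surfaces}
Let $n=2$. We choose $\omega\geq\theta$ with $dd^c\omega=0$ \cite{Gau77}. By \cite[Corollary 2.4 and Proposition 2.5]{Sal24}, we have $v_-(\theta)>0$, and $\int_X\omega_\varphi^2=\int_X\omega^2$ for all $\varphi\in\E:=\E(X,\theta)$.

Write $\varphi^k=\max(\varphi,-k)$. For $\varphi,\psi\in\E$, the measure $\omega_{\varphi^k}\wedge\omega_{\psi^l}$ has mass $\int_X\omega^2$ by Stokes' theorem. So does $\omega_\varphi\wedge\omega_\psi$, as one sees by expanding $\omega_{(\varphi+\psi)/2}^2$. The two measures agree on $\{\varphi>-k,\ \psi>-l\}$, so their masses outside this set tend to $0$ as $k,l\to+\infty$. Since $\theta\leq\omega$, it follows that
\begin{equation}\label{TV}
\theta_{\varphi^k}\wedge\theta_{\psi^l}\to\theta_\varphi\wedge\theta_\psi\quad\text{in total variation.}
\end{equation}
Taking $\psi=0$ in the mass identity shows that the current $\theta_\varphi$ does not charge pluripolar sets.

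We extend the products bilinearly to differences of elements of $\E$. Let $w$ and $g$ be two such differences. Stokes' theorem for the truncations, together with \eqref{TV}, gives
\begin{equation}\label{stokes}
\int_Xdd^cw\wedge dd^cg=0,\qquad\int_Xg\,dd^cw\wedge dd^c\zeta=\int_X\zeta\,dd^cw\wedge dd^cg.
\end{equation}
In the second identity, $g$ is assumed bounded and $\zeta$ is a bounded $\theta$-psh function.

\begin{lemma}\label{lem: convex}
If $\varphi,\psi\in\E$ and $\theta_\varphi^2=\theta_\psi^2=\nu$, then $\theta_\varphi\wedge\theta_\psi=\nu$. In particular, every convex combination of $\varphi$ and $\psi$ has Monge-Amp\`ere measure $\nu$.
\end{lemma}

\begin{proof}
By (F4), $\theta_\varphi\wedge\theta_\psi\geq\nu$. By \eqref{stokes}, $\int_X(\theta_\varphi-\theta_\psi)^2=0$, so these two measures have the same mass.
\end{proof}

\begin{lemma}\label{lem: sandwich}
Let $m,\psi\in\E$ satisfy $m\leq\psi\leq m+C$ and $\theta_\psi^2\leq\nu\leq\theta_m^2$. Then $\theta_\varphi^2=\nu$ for some $\varphi\in\E$ with $m\leq\varphi\leq\psi$.
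\end{lemma}

\begin{proof}
For $\lambda>0$, Theorem \ref{main: existence} gives a solution $\varphi_{\lambda,k}\in\E$ of $\theta_\varphi^2=e^{\lambda(\varphi-m^k)}\nu$. By Corollary \ref{cor: comparison}(2), it decreases in $k$ and stays above $m$. By (F3) with $g=\chi(m)$, the limit $\varphi_\lambda$ solves $\theta_\varphi^2=e^{\lambda(\varphi-m)}\nu$. The same corollary shows that $\varphi_\lambda\leq\psi$, and that $\varphi_\lambda$ increases as $\lambda\searrow0$. Since $\nu\leq\theta_{\varphi_\lambda}^2\leq e^{C\lambda}\nu$, we conclude by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main: uniqueness}(1)]
Assume that $\theta_u^2=\theta_v^2=\mu$ and that $w=v-u$ is not constant. We ignore pluripolar sets throughout.

\medskip
{\bf Step 1.} We reduce to the case where $w$ is bounded and $\mu$ is carried by the two sets where $w$ is extremal.

For $b\geq1$ let $\psi_b=P(u+bw)=P(bv-(b-1)u)\in\E$, with contact set $D_b$. By \eqref{contact}, $\theta_{\psi_b}^2=f^2\ind_{D_b}\mu$ for some $f\geq 0$. By \eqref{contact} and (F4), $(f+b-1)^2\leq b^2$ holds $\mu$-almost everywhere on $D_b$. Hence
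\[
\theta_{\psi_b}^2\leq\ind_{D_b}\mu,
\]
and $\mu(D_b)\geq c_0v_-(\theta)$ by Lemma \ref{lem: weighted}.

If $\{w<a\}$ has positive volume, then $\sup_X\psi_b\leq ba+C_a$. So $D_b\subset\{w\leq a+(C_a-u)/b\}$, and letting $b\to+\infty$ gives $\mu(\{w\leq a\})\geq c_0v_-(\theta)$. Therefore the essential infimum of $w$ is finite and is attained on a set of positive $\mu$-measure. By symmetry the same holds for the essential supremum. After adding a constant to $v$, we have $0\leq w\leq a$ with $a>0$, and both $Z=\{w=0\}$ and $Z'=\{w=a\}$ have positive $\mu$-measure.

Now $\psi_b$ increases with $b$, lies above $v$, and equals $u$ on $Z$. It is thus uniformly bounded above, and $D_b\subset\{bw\leq C-u\}$. By (F3), its limit $\psi\in\E$ satisfies
\[
\psi\geq v,\qquad\psi=u\ \text{on }Z,\qquad\theta_\psi^2\leq\ind_Z\mu.
\]
The same construction for the pair $(v-a,u)$ gives $\psi'\geq u$ with $\psi'=u$ on $Z'$ and $\theta_{\psi'}^2\leq\ind_{Z'}\mu$.

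Put $u_0=P(\psi,\psi')$ and $u_1=P(\psi,\psi'+a)$. Then $u_0\geq u$ and $u_1\geq v$, with equality on $Z\cup Z'$. By (F1) and (F2), both functions have Monge-Amp\`ere measure $\ind_{Z\cup Z'}\mu$. Also $0\leq u_1-u_0\leq a$.

We now rename $(u_0+u_1)/2$, $(u_1-u_0)/a$ and $\ind_{Z\cup Z'}\mu$ as $u$, $w$ and $\mu$. We set $\kappa=a/2$ and normalize $u\leq0$. By Lemma \ref{lem: convex} we are in the following situation:
\begin{itemize}
\item $0\leq w\leq1$, and $u+sw\in\E$ has Monge-Amp\`ere measure $\mu$ for $|s|\leq\kappa$;
\item $\mu$ charges both $Z=\{w=0\}$ and $Z'=\{w=1\}$, and vanishes on $W=\{0<w<1\}$.
\end{itemize}
With $\Theta=dd^cw$, the first property gives $\Theta\wedge\theta_u=0$ and $\Theta^2=0$.

\medskip
{\bf Step 2.} Call $m\in\PSH(X,\theta)$ \emph{admissible} if $\theta_m^2\geq\mu$, and $m-u$ is bounded and constant on each of $Z$ and $Z'$. We claim that
\begin{equation}\label{claim}
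\Theta\wedge\theta_m=0\quad\text{for every admissible }m.
\end{equation}

Admissible functions form a convex set by (F4). Replace $m$ by $(1-t)(u+sw)+tm+C$, with $t>0$ small and suitable $s$ and $C$. This multiplies $\Theta\wedge\theta_m$ by $t$ and lets us assume that $m=u$ on $Z\cup Z'$. Then $m\leq u$ by Theorem \ref{thm: domination}.

Let $m_0=0.9u+0.1m$. It is admissible, lies below $u$, and equals $u$ on $Z\cup Z'$. By (F1), $\theta_{m_0}^2=\mu+\nu$ with $\nu$ carried by $W$. Put $\sigma=\kappa/10$. For $|s|\leq\sigma$ the function
\[
\hat m_s=0.7u+0.1(u+10sw)+0.2m
\]
is admissible. It lies below $u+sw$, with equality on $Z\cup Z'$. On $W$ we have $\theta_u^2=0$, so there
\[
\theta_{\hat m_s}^2\geq0.28\,\theta_u\wedge\theta_m+0.04\,\theta_m^2\geq\tfrac32\big(0.18\,\theta_u\wedge\theta_m+0.01\,\theta_m^2\big)=\tfrac32\nu.
\]
For $|s|\leq\sigma$ and $0\leq r\leq1.1$, Lemma \ref{lem: sandwich} therefore gives $\Phi(s,r)\in\E$ with
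\[
\theta_{\Phi(s,r)}^2=\mu+r^2\nu,\qquad\hat m_s\leq\Phi(s,r)\leq u+sw.
\]

Suppose that $\varphi$ is $\theta$-psh, $\theta_\varphi^2\geq r^2\nu$, and $\varphi\leq u+sw$ on $Z\cup Z'$. We show that $\varphi\leq\Phi(s,r)$. Let $\varphi_\varepsilon=(1-\varepsilon)\varphi+\varepsilon\hat m_s$. The set $\{\Phi(s,r)<\varphi_\varepsilon\}$ lies in $W$. By (F4), $\theta_{\varphi_\varepsilon}^2\geq r_\varepsilon^2\nu$ with $r_\varepsilon=(1-\varepsilon)r+\varepsilon\sqrt{3/2}>r$. Theorem \ref{thm: domination} gives $\varphi_\varepsilon\leq\Phi(s,r)$, and we let $\varepsilon\to0$.

This comparison has three consequences.
\begin{itemize}
\item The function $\Phi(s,r)$ is the only solution of its equation in $\E$ which equals $u+sw$ on $Z\cup Z'$. In particular $\Phi(s,0)=u+sw$ and $\Phi(0,1)=m_0$.
\item By (F4), $\Phi$ is concave in $(s,r)$.
\item By Lemma \ref{lem: convex} and uniqueness, $\Phi$ is affine in $s$.
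\end{itemize}

Fix a point of $X$ where $u$ is finite, and write $\Phi(s,r)=\alpha(r)+s\beta(r)$ at this point. The functions $\alpha$ and $\alpha\pm\sigma\beta$ are concave, so $\beta$ is locally Lipschitz on $(0,1.1)$. Concavity along the segments joining $(\pm\sigma,r+h)$ to $(\mp\sigma,r-h)$ gives
\[
\sigma|\beta(r+h)-\beta(r-h)|\leq2\alpha(r)-\alpha(r+h)-\alpha(r-h).
\]
The right-hand side is $o(h)$ for almost every $r$. Hence $\beta$ is constant on $(0,1.1)$. Concavity and the bound $\Phi(s,r)\leq\Phi(s,0)$ show that $\Phi(s,\cdot)$ is continuous at $r=0$. So $\beta(1)=\beta(0)$.

We have shown that $\Phi(s,1)=m_0+sw$. Thus $(\theta_{m_0}+s\Theta)^2$ is independent of $s\in[-\sigma,\sigma]$, and $\Theta\wedge\theta_{m_0}=0$. This proves \eqref{claim}.

\medskip
{\bf Step 3.} We show that $\Theta\wedge\theta_\zeta=0$ for every bounded $\theta$-psh function $\zeta\leq0$.

Let $\varphi\in\E$ with $\varphi\leq u$, and let $0<\varepsilon,\delta<1/2$. The function
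\[
m=\max\big(u-\kappa(w-\varepsilon),\ (1-\delta)u+\delta\varphi,\ u+\kappa(w-1+\varepsilon)\big)
\]
equals its first entry on $\{w<\varepsilon\}$ and its last entry on $\{w>1-\varepsilon\}$. These sets are plurifine open and carry $\mu$, so $m$ is admissible. By \eqref{claim}, $\Theta\wedge\theta_\varphi=0$ on the plurifine open set where the middle entry is strictly the largest. These sets exhaust $W$ as $\delta,\varepsilon\to0$. Applying this to $\varphi=P(2u)$ and to $\varphi=(P(2u)+\zeta)/2$ gives $\Theta\wedge\theta_\zeta=0$ on $W$.

Next let
\[
g=\max\big(u,u+\kappa(w-\tfrac13)\big)-\max\big(u,u+\kappa(w-\tfrac23)\big).
\]
It is a bounded difference of admissible functions, so $\Theta\wedge dd^cg=0$ by \eqref{claim}. By \eqref{stokes}, the integral $\int_Xg\,\Theta\wedge\theta_\zeta$ does not depend on the bounded function $\zeta$. Taking $\zeta=u^k$ and using \eqref{TV}, we find that it equals $\int_Xg\,\Theta\wedge\theta_u=0$.

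Since $g=0$ on $Z$ and $g=\kappa/3$ on $Z'$, the signed measure $\Theta\wedge\theta_\zeta$ gives mass zero to $Z'$. Its total mass is $\int_X\Theta\wedge\theta_u=0$ by \eqref{stokes}, so it also gives mass zero to $Z$. By (F1) it is nonnegative on $Z$ and nonpositive on $Z'$. Hence it vanishes identically.

\medskip
{\bf Step 4.} Let $\xi$ be a smooth function with $dd^c\xi\geq-\delta_0\omega$. Then $\rho+\xi$ is $\theta$-psh. Apply Step 3 to the truncations of $\rho$ and of $\rho+\xi$. Plurifine locality gives $\Theta\wedge dd^c\xi=0$ outside $\{\rho=-\infty\}$. Since $\Theta$ does not charge pluripolar sets, this holds on $X$. By scaling, it holds for every smooth $\xi$. Locally every constant $(1,1)$-form is of the form $dd^c\xi$, so $dd^cw=0$. Thus $w$ is constant, which contradicts Step 1.
\end{proof}

\end{document}
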